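\documentclass[a4paper,reqno]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gcl}{\mathcal{G}}
\newcommand{\hcl}{\mathcal{H}}
\newcommand{\ncl}{\mathcal{N}}
\newcommand{\scl}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ner}{\operatorname{Ner}}
\newcommand{\ccgp}{\mathrm{Cat}^2(\mathrm{Gp})}
\newcommand{\cloc}{\ccgp/{\sim}}
\newcommand{\sext}{\scl/{\sim^{ext}}}
\newcommand{\hext}{\hcl/{\sim^{ext}}}
\newcommand{\tcon}{\mathrm{Top}^{(3)}_*}
\newcommand{\hcon}{\mathcal{H}o(\tcon)}
\newcommand{\hosh}{\mathcal{H}o_{\scl}(\hcl)}
\newcommand{\pp}{\boldsymbol{\Pi}}

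\begin{document}

\title[Cat$^2$-groups and semistrict 3-groupoids]{A short comparison of
cat$^2$-groups with semistrict Tamsamani 3-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Paoli compares cat$^2$-groups with a class of semistrict Tamsamani
3-groupoids, and shows that this class models connected 3-types. We give a short proof.
The comparison functor comes from applying a product-preserving fundamental 2-groupoid
functor to the nerve of a simplicial group. It is defined before localization and
involves no choices.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}

Connected spaces with finitely many non-trivial homotopy groups have algebraic
descriptions of quite different kinds. In Loday's cat$^n$-groups \cite{lod}, \cite{bcd}
all laws hold strictly, but the cells are cubes. In Tamsamani's weak $n$-groupoids
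\cite{tam}, \cite{tam1} the cells are globes, but composites are determined only up to
equivalence.

Paoli \cite{pao} compared the two descriptions for 3-types. She introduced the category
$\hcl$ of one-object weak 3-groupoids whose outermost composition is strict. Her main
theorem \cite[Theorem 5.3]{pao} provides a functor from cat$^2$-groups to $\hcl$, after
localization, which preserves homotopy types and induces an equivalence of homotopy
categories. As a consequence, each one-object weak 3-groupoid is equivalent to an object
of $\hcl$ \cite[Corollary 5.4]{pao}. We give a new proof of both statements
(Theorem \ref{main} and Corollary \ref{cor}). The separate results of
\cite[Sections 6 and 7]{pao}, on a second semistrict model and on Gray groupoids, are not
revisited here.

The proofs known to us first resolve the cat$^2$-group, so that its object of objects
becomes homotopically discrete, and then replace that object by a discrete one. In
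\cite{pao} this takes a cofibrant replacement, the classification of projective objects
in $\mathrm{Cat}(\mathrm{Gp})$, a choice of sections, and homotopy pullbacks. Two spectral
sequence computations are then needed to recognize equivalences of weak 3-groupoids. The
extension to all dimensions \cite{pao1} follows the same plan with resolutions by free
cat$^n$-groups. Blanc and Paoli \cite{bp} also reach Tamsamani's model by discretization,
starting from weakly globular $n$-fold groupoids.

We need none of these steps. The diagonal of the multinerve of a cat$^2$-group $\gcl$ is a
simplicial group $K$. Every Kan complex has a fundamental weak 2-groupoid, given by a
functor $P$ which preserves finite products up to isomorphism. The comparison functor is
\[
  (F\gcl)_m=P(K^m),
\]
that is, $P$ applied to each level of the nerve of $K$. The Segal maps in the direction
$m$ are isomorphisms because $P$ preserves products, and one explicit simplicial homotopy
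shows that the homotopy type is unchanged. Besides textbook facts on simplicial sets, we
quote only the two theorems on which \cite{pao} also rests: that cat$^2$-groups, and
arbitrary one-object weak 3-groupoids, model connected 3-types. Neither of them concerns
$\hcl$, and everything we use about $P$ is proved below.

The ingredients have precedents. The functor $P$ is a simplicial version of Tamsamani's
Poincar\'e 2-groupoid, and the auxiliary functor $R$ is a simplicial version of his functor
$\Omega$ \cite[\S\S3.1--3.2]{tam1}. He analyses $\Omega$ by Segal's delooping theorem,
where we use the standard contraction of a simplex. Constructions like $R$ are also
familiar from the comparison of quasi-categories with Segal categories \cite{jt}. Moser,
Ozornova, Paoli, Sarazola and Verdugo \cite{mopsv} use Tamsamani's functor in a similar
spirit, for $\Gamma$-objects, to model stable types. Obtaining an object of $\hcl$ as the
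nerve of a group in weak 2-groupoids is the last step of Paoli's own proof. Our contribution
is the observation that $P$ supplies such a group directly.

Section \ref{prelim} fixes notation and states the results we quote. Section \ref{fund}
constructs $P$, and Section \ref{comp} deduces the comparison theorem. The Appendix
explains how to add base points to Tamsamani's theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries.}\label{prelim}

We recall the two models, and then the simplicial facts that will be used.

Categories are identified with their nerves, and sets with discrete (constant) objects.
For a multisimplicial set $X$, we write $X_m$ for the result of fixing the first index,
and $BX=|\diag X|$ for the classifying space. The \emph{Segal maps} of $X$ are the maps
$X_m\to X_1\times_{X_0}\cdots\times_{X_0}X_1$, $m\geq 2$, given by the edges $(i-1,i)$ of
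$[m]$. If $X_0$ is discrete, $X_{(x,y)}$ denotes the fibre of $X_1\to X_0\times X_0$ over
$(x,y)$. A space or simplicial set is an \emph{$n$-type} if its homotopy groups vanish in
degrees greater than $n$ at every base point. Let $\tcon$ be the category of pointed
path-connected 3-types, and $\hcon$ its localization at the weak equivalences.

A \emph{weak 2-groupoid} is a simplicial object $\phi$ in groupoids such that $\phi_0$ is
discrete, the Segal maps are equivalences, and the category
$T\phi=([p]\mapsto\pi_0\phi_p)$ is a groupoid. (The first two conditions already make
$T\phi$ a category.) A morphism $f$ is an \emph{external equivalence} if $Tf$ and all the
functors $\phi_{(x,y)}\to\phi'_{(fx,fy)}$ are equivalences.

A \emph{weak 3-groupoid} is a simplicial object $\psi$ in weak 2-groupoids such that
$\psi_0$ is discrete, the Segal maps are external equivalences, and the category
$T^2\psi=([m]\mapsto\pi_0T\psi_m)$ is a groupoid. A morphism $f$ is an \emph{external
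equivalence} if $T^2f$ is an equivalence and all the maps
$\psi_{(x,y)}\to\psi'_{(fx,fy)}$ are external equivalences. Let $\scl$ be the category of
weak 3-groupoids with $\psi_0$ a point. Localization at the external equivalences is
denoted by $/{\sim^{ext}}$.

\begin{theorem}[Tamsamani \cite{tam}, \cite{tam1}; see the Appendix]\label{tamthm}
The functor $B$ maps $\scl$ to $\tcon$, takes external equivalences to weak equivalences,
and induces an equivalence $\sext\simeq\hcon$. An inverse is induced by a functor
$\pp_3^*:\tcon\to\scl$ which takes weak equivalences to external equivalences, and there
is a natural external equivalence $\psi\to\pp_3^*B\psi$.
\end{theorem}

The nerve of a simplicial group $K$ is the bisimplicial set $\ner K=([m]\mapsto K^m)$, and
we put $BK=B\ner K$. A \emph{cat$^2$-group} is a double category internal to groups; these
form the category $\ccgp$. The multinerve $\ncl\gcl$ of a cat$^2$-group $\gcl$ is a
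bisimplicial group, and the classifying space of $\gcl$ is
\[
  B\gcl=BK,\qquad\text{where } K=\diag\ncl\gcl.
\]
A morphism $f$ of cat$^2$-groups is a \emph{weak equivalence} if $Bf$ is one. Let $\cloc$
be the localization at these morphisms.

\begin{theorem}[Loday \cite{lod}; Bullejos, Cegarra and Duskin \cite{bcd}]\label{lodthm}
The functor $B$ maps $\ccgp$ to $\tcon$ and induces an equivalence $\cloc\simeq\hcon$.
\end{theorem}

For simplicial sets $A$ and $K$, let $K^A$ be the function complex. For vertices $x,y$ of
$K$, the \emph{path complex} $K(x,y)$ is the fibre of $K^{\Delta^1}\to K\times K$ over
$(x,y)$. The following facts are standard \cite[Chapters I, III--V]{gj}.

\begin{itemize}
\item[(S1)] If $K$ is a Kan complex and $A\subset A'$, then $K^{A'}\to K^A$ is a
fibration. It is a trivial fibration if the inclusion is a weak equivalence.

\item[(S2)] A map of bisimplicial sets which is a levelwise weak equivalence, in either
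direction, induces a weak equivalence of diagonals.

\item[(S3)] A weak equivalence of Kan complexes induces weak equivalences of path
complexes. The path complexes of a Kan 2-type are 1-types.

\item[(S4)] The fundamental groupoid $\Pi_1K$ of a Kan complex has objects $K_0$ and
hom-sets $\pi_0K(x,y)$. Its composition is determined by the rule
$[d_1\sigma]=[d_0\sigma][d_2\sigma]$ for $\sigma\in K_2$. The functor $\Pi_1$ preserves
coproducts and finite products, and takes weak equivalences to equivalences. The natural
map $K\to\Pi_1K$ is a weak equivalence if $K$ is a 1-type.

\item[(S5)] A simplicial group $K$ is a Kan complex, and $\pi_iK\cong\pi_{i+1}BK$
naturally for $i\geq0$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fundamental weak 2-groupoid of a Kan complex.}\label{fund}

This section constructs the functor $P$. In level $p$, the objects of $PK$ will be the
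$p$-simplices of $K$, and its arrows will be classes of homotopies that fix the vertices.

\begin{definition}\label{defR}
For a Kan complex $K$, let $RK$ be the bisimplicial set given by
\[
  (R_pK)_q=\{\,f:\Delta^p\times\Delta^q\to K \mid
  f \text{ is constant on } \{i\}\times\Delta^q \text{ for } 0\leq i\leq p\,\}.
\]
\end{definition}

Thus $R_0K$ is the discrete set $K_0$, and $R_1K=\coprod_{x,y}K(x,y)$. It is clear from the
definition that $R$ preserves finite products.

\begin{lemma}\label{lemR}
Let $K$ be a Kan complex.
\begin{itemize}
\item[i)] Each $R_pK$ is a Kan complex, and the Segal maps of $RK$ are weak equivalences.
\item[ii)] There is a natural weak equivalence $K\to\diag RK$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Evaluation at the vertices is a fibration $K^{\Delta^p}\to K^{p+1}$, by (S1). The
complex $R_pK$ is the disjoint union of its fibres over the vertices of $K^{p+1}$, so it is
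Kan.

For $p\geq2$, let $I\subset\Delta^p$ be the union of the edges $(i-1,i)$. Both $I$ and
$\Delta^p$ are contractible, so $K^{\Delta^p}\to K^I$ is a trivial fibration. It is a map
over $K^{p+1}$. On the fibres over $(x_0,\dots,x_p)$ it therefore gives a trivial fibration
with target $K(x_0,x_1)\times\cdots\times K(x_{p-1},x_p)$. The Segal map is the disjoint
union of these.

ii) Composition with the projections $\Delta^p\times\Delta^q\to\Delta^p$ gives maps
$c:K_p\to(R_pK)_q$, natural in $p$, $q$ and $K$. Fix $q$, and let $L$ be the simplicial set
$[p]\mapsto(R_pK)_q$. By (S2) it suffices to show that $c:K\to L$ is a homotopy
equivalence.

Restriction to $\Delta^p\times\{0\}$ defines $e:L\to K$ with $ec=\id$. For a $p$-simplex
$\tau:[p]\to[1]$ of $\Delta^1$, consider the order-preserving map
\[
  h_\tau:[p]\times[q]\to[p]\times[q],\qquad h_\tau(i,j)=(i,\tau(i)\,j).
\]
It carries each $\{i\}\times[q]$ into itself, so $fh_\tau\in L_p$ whenever $f\in L_p$.
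Moreover $h_\tau(\alpha\times\id)=(\alpha\times\id)h_{\tau\alpha}$ for every
$\alpha:[p']\to[p]$. Hence $(f,\tau)\mapsto fh_\tau$ is a simplicial map
$L\times\Delta^1\to L$. It equals $ce$ at $\tau=0$ and the identity at $\tau=1$.
\end{proof}

\begin{definition}\label{defP}
For a Kan complex $K$, let $PK$ be the simplicial object in groupoids with
$(PK)_p=\Pi_1R_pK$.
\end{definition}

\begin{proposition}\label{proP}
The functor $P$ preserves finite products and has the following properties.
\begin{itemize}
\item[i)] $PK$ is a weak 2-groupoid, and $TPK\cong\Pi_1K$ naturally.
\item[ii)] $P$ takes weak equivalences to external equivalences.
\item[iii)] There is a natural map $\eta:K\to\diag PK$, which is a weak equivalence if $K$
is a 2-type.
\end{itemize}
\end{proposition}

\begin{proof}
Both $R$ and $\Pi_1$ preserve finite products, hence so does $P$.

i) The groupoid $(PK)_0=K_0$ is discrete. A fibre product over a discrete object is a
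coproduct of products, so $\Pi_1$ preserves it. The Segal maps of $PK$ are therefore
obtained by applying $\Pi_1$ to those of $RK$, and they are equivalences by
Lemma \ref{lemR} i).

The category $TPK=([p]\mapsto\pi_0R_pK)$ has objects $K_0$ and hom-sets $\pi_0K(x,y)$. Each
$\sigma\in K_2$ is a vertex of $R_2K$, so $[d_1\sigma]=[d_0\sigma][d_2\sigma]$ in $TPK$. By
(S4), $TPK$ is the groupoid $\Pi_1K$.

ii) We have $(PK)_{(x,y)}=\Pi_1(K(x,y))$ and $TPK\cong\Pi_1K$. Now apply (S3) and (S4).

iii) Let $\eta$ be the composite $K\to\diag RK\to\diag PK$, where the first map is the weak
equivalence of Lemma \ref{lemR} ii) and the second is induced by the maps
$R_pK\to\Pi_1R_pK$. By Lemma \ref{lemR} i), $R_pK$ is weakly equivalent to a disjoint
union of finite products of path complexes. If $K$ is a 2-type, each $R_pK$ is thus a
1-type by (S3). The second map is then a weak equivalence by (S4) and (S2).
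\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From cat$^2$-groups to semistrict 3-groupoids.}\label{comp}

We now apply $P$ to the nerve of the simplicial group associated with a cat$^2$-group.

\begin{definition}[{\cite[Definition 5.1]{pao}}]\label{defH}
Let $\hcl$ be the full subcategory of $\scl$ on those $\psi$ whose Segal maps
$\psi_m\to(\psi_1)^m$ are isomorphisms. Let $\hosh$ be the full subcategory of $\sext$ on
the objects of $\hcl$.
\end{definition}

\begin{theorem}\label{main}
There is a functor $F:\ccgp\to\hcl$ which takes weak equivalences to external equivalences,
together with a natural pointed weak equivalence $B\gcl\to BF\gcl$. Hence $F$ descends to
the localizations, and the triangle
\[
\xymatrix{
  \cloc \ar[rr]^{F}\ar[dr]_{B} && \hext \ar[dl]^{B}\\
  & \hcon &
}
\]
commutes up to natural isomorphism. Moreover, $F$ induces an equivalence of categories
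\[
  \cloc\;\simeq\;\hosh .
\]
\end{theorem}

\begin{proof}
Given $\gcl$, let $K=\diag\ncl\gcl$. The nerve $[m]\mapsto K^m$ is a simplicial object in
Kan complexes, so we may define, functorially in $\gcl$,
\[
  (F\gcl)_m=P(K^m).
\]
By Proposition \ref{proP} i), each level is a weak 2-groupoid. Since $P$ preserves finite
products, level $0$ is a point and the Segal maps $P(K^m)\to(PK)^m$ are isomorphisms.
Also $T^2F\gcl=([m]\mapsto\pi_0(K^m))$ is the nerve of the group $\pi_0K$. Thus
$F\gcl\in\hcl$.

Let $f:\gcl\to\gcl'$ be a weak equivalence. By (S5), $K\to K'$ is a weak equivalence. Then
$(Ff)_1:PK\to PK'$ is an external equivalence by Proposition \ref{proP} ii), and $T^2Ff$
is the isomorphism $\pi_0K\to\pi_0K'$. So $Ff$ is an external equivalence.

Since $BK=B\gcl$ is a 3-type, (S5) shows that $K$ is a 2-type, and hence so is each $K^m$.
By Proposition \ref{proP} iii), the maps
\[
  \eta:K^m\longrightarrow\diag P(K^m)
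\]
are weak equivalences, natural in $[m]$ and in $\gcl$. Taking diagonals and realizing, we
obtain by (S2) a natural weak equivalence $B\gcl\to BF\gcl$. It is pointed, because each
of the two diagonals has a single vertex. This gives the triangle.

Finally, let $i:\hext\to\sext$ be induced by the inclusion. The composite
\[
  \cloc\xrightarrow{\ iF\ }\sext\xrightarrow{\ B\ }\hcon
\]
is isomorphic to the equivalence of Theorem \ref{lodthm}, and its second factor is the
equivalence of Theorem \ref{tamthm}. Therefore $iF$ is an equivalence. Its values lie in the
full subcategory $\hosh$, so it is also an equivalence $\cloc\to\hosh$.
\end{proof}

\begin{corollary}\label{cor}
Each $\psi\in\scl$ is joined to an object of $\hcl$ by a zig-zag of external equivalences.
\end{corollary}

\begin{proof}
By Theorems \ref{lodthm} and \ref{main}, there is a cat$^2$-group $\gcl$ with
$B\psi\cong BF\gcl$ in $\hcon$. Taking a CW approximation $X$ of $B\psi$, we get pointed
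weak equivalences $B\psi\leftarrow X\to BF\gcl$. Theorem \ref{tamthm} then gives external
equivalences
\[
  \psi\to\pp_3^*B\psi\leftarrow\pp_3^*X\to\pp_3^*BF\gcl\leftarrow F\gcl .\qedhere
\]
\end{proof}

\begin{remark}\label{rem}
There is a further reason to avoid discretization. The discrete multinerve of
\cite[Section 4]{pao} keeps the positive levels of a multinerve and replaces level $0$ by a
discrete retract, with retraction $d$ and section $t$. The operators $\partial_0$ and
$\sigma_0$ between levels $1$ and $0$ become $d\partial_0$ and $\sigma_0t$. The simplicial
identity $d_0s_1=s_0d_0$ on level $1$ then reads
$\sigma_0\partial_0=\sigma_0td\,\partial_0$. As $\sigma_0$ is injective and $\partial_0$ is
surjective, this forces $td=\id$. So that construction, as written, yields a simplicial
object only when level $0$ is already discrete. The question does not arise for $RK$, which
is a subobject of the bisimplicial set $[p]\mapsto K^{\Delta^p}$.
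\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}

\noindent\textbf{Base points in Theorem \ref{tamthm}.}
Tamsamani works with unpointed spaces. He constructs a functor $\pp_3$ from spaces to weak
3-groupoids, such that $\pp_3X$ has the points of $X$ as objects and $T^2\pp_3X$ is the
fundamental groupoid of $X$. He proves the following (\cite{tam}; see also
\cite[Theorem 3.0 and \S\S3.3--3.4]{tam1}).
\begin{itemize}
\item[a)] $B$ takes weak 3-groupoids to 3-types and external equivalences to weak
equivalences, and $\pp_3$ takes weak equivalences to external equivalences.
\item[b)] There is a natural external equivalence $\psi\to\pp_3B\psi$.
\item[c)] For 3-types $X$ there are natural weak equivalences
$X\leftarrow EX\to B\pp_3X$, where the functor $E$ sends a point to a point.
\end{itemize}

If $\psi\in\scl$, then $\diag\psi$ has one vertex, so $B\psi\in\tcon$. For
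$(X,x)\in\tcon$, let $(\pp_3^*X)_m$ be the summand of $(\pp_3X)_m$ lying over
$(x,\dots,x)$. Then $\pp_3^*X\in\scl$, and the inclusion $\pp_3^*X\subset\pp_3X$ is an
external equivalence because $X$ is path-connected.

The maps in b) and c) preserve base points, by naturality with respect to the inclusion of
the base point. It follows from the definition that an external equivalence restricts to an
external equivalence between the one-object parts at an object and at its image. Hence
$\pp_3^*$ takes weak equivalences to external equivalences, and b) gives a natural external
equivalence $\psi\to\pp_3^*B\psi$. By a) and c), we also have natural pointed weak
equivalences
\[
  X\leftarrow EX\to B\pp_3X\leftarrow B\pp_3^*X .
\]
So $B$ and $\pp_3^*$ induce inverse equivalences between $\sext$ and $\hcon$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
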